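\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbf D}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Radial limits of power series with Hadamard gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every unbounded analytic function in the unit disc with Hadamard gaps tends
to infinity along some radius. This settles Problem 5.47 in the collection
of Hayman and Lingham. More precisely, the radii on which such a function
stays comparable to its maximum modulus form a set of Hausdorff dimension one
and Lebesgue measure zero. The same holds for transcendental entire functions
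with Hadamard gaps.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the boundary behaviour of power series with Hadamard
gaps,
\begin{equation}\label{eq:gap}
f(z)=\sum_{k=1}^\infty a_kz^{\lambda_k},\qquad
\lambda_{k+1}/\lambda_k\ge q>1,
\end{equation}
which converge in the unit disc $\D$. Three known theorems will serve to set
the problem. The first one, see \cite{We}, deals with small coefficients.

\medskip
\noindent{\bf Theorem A.} (Paley, Weiss) {\em If $a_k\to0$ and
$\sum|a_k|=\infty$, then every complex number is the sum of the series
\eqref{eq:gap} at some point of the unit circle $\T$.}
\medskip

Such functions have many finite radial limits. If $a_k\not\to0$, there are
none, by the high-indices theorem of Hardy and Littlewood \cite{HaL}, and
the only possible radial limit is $\infty$. This value is known to be
attained along curves \cite{Mu}.

\medskip
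\noindent{\bf Theorem B.} (Murai) {\em If the coefficients $a_k$ are
unbounded, then $f$ has the asymptotic value $\infty$ at every point of
$\T$.}
\medskip

Gnuschke and Pommerenke showed that the curves can be chosen so that
$|f(z)|\ge c\max_k|a_kz^{\lambda_k}|$ on them, see \cite[Theorem 1]{Po}.
For radii only special cases have been treated. If $q>3$, there is a radius
on which all terms of the series lie in a fixed sector of opening less than
$\pi$, and an unbounded $f$ tends to infinity there; compare \cite{Mac}.
For arbitrary $q$, under an additional restriction on the coefficients,
$\re f$ has the angular limit $+\infty$ on a set of positive Hausdorff
dimension \cite[Theorem 1]{GP}. Hawkes \cite{Haw} obtained radial limit
$\infty$ on a set of dimension one for particular series such as
$\sum z^{2^k}$. In general, however, the values of $f$ cannot be driven to
infinity in a prescribed direction \cite[Theorem 3]{GP}.

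\medskip
\noindent{\bf Theorem C.} (Gnuschke, Pommerenke) {\em There is a series
\eqref{eq:gap} with $q=33/32$ whose real and imaginary parts oscillate
between $-\infty$ and $+\infty$ on every radius.}
\medskip

These results leave two questions about a general series \eqref{eq:gap}.

\smallskip
{\em $\bullet$ Must $f$ have at least one radial limit, finite or infinite?}

{\em $\bullet$ If $f$ is unbounded, how large can $|f|$ be kept along a whole
radius?}
\smallskip

The first question is Problem 5.47 in \cite{HL}, where it is recorded as
open; for early work on the subject see \cite{An,BH}. We answer it in the
affirmative. The answer to the second question is the best one could hope
for: there are radii along which $|f|$ is comparable to the maximum modulus
of $f$. They form a set of dimension one in every arc. No assumption is made
on $q$ or on the coefficients.

The proof combines two mechanisms. Where many small terms accumulate, we
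choose the radius so that they push the sum outwards, in whatever direction
it currently points. Where a few large terms compete, we give up control of
the argument of $f$ and only keep the radius away from the zeros. The two
requirements turn out to be compatible on a large Cantor set.

Section 2 contains precise statements. In Section 3 we compare $f$ with the
partial sums of one fixed trigonometric series and estimate the number of its
zeros. Radii of maximal growth are found in Section 4, and in Section 5 we
show that they form a null set. Examples concerning the gap condition are
given in Section 6. The Cantor set is constructed in Section 7.

\section{Statement of the results}

We say that $f$ is an {\em unbounded Hadamard series} if it has the form
\eqref{eq:gap} and is either an unbounded analytic function in $\D$ or a
transcendental entire function. Put $R=1$ in the first case and $R=\infty$
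in the second. Adding a constant term would not affect any of our
statements. Let $M(r)=\max_{|z|=r}|f(z)|$ and
\[
D_\varepsilon(f)=\Big\{\theta\in\R:\ \liminf_{r\to R}
\frac{|f(re^{i\theta})|}{M(r)}\ge\varepsilon\Big\},\qquad
D(f)=\bigcup_{\varepsilon>0}D_\varepsilon(f).
\]
Throughout, $\dim$ is the Hausdorff dimension, and $c$, $C$ denote positive
constants that depend only on $q$ and may change from line to line.

\begin{theorem}\label{th:main}
Let $f$ be an unbounded Hadamard series. For every interval $I$ and
$0<\varepsilon<\varepsilon_0(q)$,
\[
\dim\big(D_\varepsilon(f)\cap I\big)\ge
1-C\Big(\log\frac1\varepsilon\Big)^{-1/3}.
\]
In particular, $\dim(D(f)\cap I)=1$.
\end{theorem}

Since bounded functions are covered by Fatou's theorem, this solves
Problem 5.47.

\begin{corollary}
Every function analytic in $\D$ with Hadamard gaps has radial limits. If it
is unbounded, then every arc of $\T$ contains a set of dimension one on which
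the radial limit is $\infty$.
\end{corollary}

There is no function for which dimension one in Theorem~\ref{th:main} can be
improved to positive measure.

\begin{theorem}\label{th:null}
For every unbounded Hadamard series $f$ the set $D(f)$ has Lebesgue measure
zero.
\end{theorem}

The Corollary fails if the ratios $\lambda_{k+1}/\lambda_k$ are allowed to
approach one, however slowly.

\begin{proposition}\label{pr:gap}
Let $\varepsilon_k>0$, $\varepsilon_k\to0$. There is a function
$f(z)=\sum a_kz^{\lambda_k}$ analytic in $\D$, with $a_k\ne0$ and
$\lambda_{k+1}/\lambda_k\ge1+\varepsilon_k$ for all $k$, whose cluster set
along every radius is the whole sphere.
\end{proposition}

Maximal growth is even more sensitive to the gap condition.

\begin{proposition}\label{pr:two}
There is an unbounded function $f$ analytic in $\D$ whose exponents form the
union of two Hadamard sequences and for which $D(f)=\emptyset$.
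\end{proposition}

The radii in Theorem~\ref{th:main} are supplied by the following result on
trigonometric sums, which is proved in the last section. Given exponents as
in \eqref{eq:gap} and arbitrary complex numbers $b_k$, write
\[
S(x,\theta)=\sum_{\lambda_k\le x}b_ke^{i\lambda_k\theta},\qquad
m(X)=\sum_{\lambda_k\in X}|b_k|,\quad X\subset(0,\infty).
\]
We abbreviate $m((y,x])$ to $m(y,x]$.

\begin{theorem}\label{th:cantor}
Let $C_0\ge1$, let $N\ge N_0(q,C_0)$ be an even integer, and put $K=2^N$.
Suppose that positive numbers $\rho_n\to0$ and sets $Z_n\subset\R$ satisfy
the conditions

{\rm(i)} for every $t>0$ at most $C_0$ indices $n$ have $\rho_n\in[t,2t]$;

{\rm(ii)} every interval of length $\rho_n$ contains at most $N^3$ points of
$Z_n$.

\noindent Then for every interval $I$ there are a compact set $E\subset I$
with $\dim E\ge1-C/N$ and a number $m_0$ such that, for $\theta\in E$ and all
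sufficiently large $n$ and $x$,
\begin{gather}
\dist(\theta,Z_n)\ge K^{-2}\rho_n,\label{eq:avoid}\\
|S(x,\theta)|\ge\frac c{\sqrt N}\,m(0,x]-2m(K^{-2}x,x]-m_0.\label{eq:push}
\end{gather}
\end{theorem}

\section{From power series to trigonometric sums}

Let $f$ be an unbounded Hadamard series. After deleting the zero terms we may
assume that $a_k\ne0$ for all $k$. For $\sigma<\sigma_\infty=\log R$ put
\[
F(\sigma+i\theta)=f(e^{\sigma+i\theta}),\qquad
w_k(\sigma)=|a_k|e^{\lambda_k\sigma},\qquad A(\sigma)=\sum_kw_k(\sigma).
\]
Then $M(e^\sigma)\le A(\sigma)$, and $A$ increases from $0$ to $\infty$. As in
Rosenbloom's approach to the Wiman--Valiron theory \cite{Ro}, we regard
$p_k=w_k/A$ as probabilities. The function $\nu=A'/A$ satisfies
\begin{equation}\label{eq:var}
\nu=\sum_kp_k\lambda_k,\qquad
\nu'=\frac12\sum_{k,l}p_kp_l(\lambda_k-\lambda_l)^2>0.
\end{equation}
It tends to $\lambda_1$ at $-\infty$, and to $\infty$ at $\sigma_\infty$. The
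latter holds for $R=1$ because $A$ is unbounded, and for $R=\infty$ because
$A\ge w_k$ for every $k$.

Define $\rho(\sigma)>0$ by
\[
A(\sigma+\rho(\sigma))=2A(\sigma).
\]
The function $\rho$ is continuous, and the convexity of $\log A$ gives
\begin{equation}\label{eq:rho}
\nu(\sigma)\le\frac{\log2}{\rho(\sigma)}\le\nu(\sigma+\rho(\sigma)).
\end{equation}
In particular, $\rho(\sigma)\to0$ as $\sigma\to\sigma_\infty$.

Call a point $\sigma$ {\em balanced} if $p_k(\sigma)\le2/3$ for all $k$. At
the other points one term dominates the series, so
\begin{equation}\label{eq:dom}
|F(\sigma+i\theta)|\ge A(\sigma)/3\quad
\text{for all $\theta$, if $\sigma$ is not balanced.}
\end{equation}
The balanced points form a relatively closed set which accumulates at
$\sigma_\infty$. Indeed, otherwise an interval $(\sigma,\sigma_\infty)$ would
be covered by the disjoint open sets $\{p_k>2/3\}$, hence by one of them.
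This contradicts $A\to\infty$ if $R=1$, and $w_{k+1}/w_k\to\infty$ if
$R=\infty$.

Let $\sigma_1$ be a balanced point. Given $\sigma_n$, put
\[
\rho_n=\rho(\sigma_n),\qquad \Delta_n=[\sigma_n,\sigma_n+\rho_n/8],
\]
and let $\sigma_{n+1}$ be the least balanced point with
$\sigma_{n+1}\ge\sigma_n+\rho_n/8$. Since $\rho$ is positive and continuous,
$\sigma_n\to\sigma_\infty$. The intervals $\Delta_n$ cover all balanced
points to the right of $\sigma_1$. We first show that there are only
boundedly many of them at each scale.

\begin{lemma}\label{l:bal}
If $\sigma$ is balanced, then
\begin{equation}\label{eq:ric}
\nu'(t)\ge c\,\nu(t)^2,\qquad\sigma\le t\le\sigma+\rho(\sigma).
\end{equation}
The numbers $\rho_n$ satisfy condition {\rm(i)} of Theorem~\ref{th:cantor}
with $C_0=C_0(q)$.
\end{lemma}

\begin{proof}
For $t$ as in \eqref{eq:ric} and every $k$,
\[
1-p_k(t)=\frac{A(t)-w_k(t)}{A(t)}\ge
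\frac{A(\sigma)-w_k(\sigma)}{2A(\sigma)}\ge\frac16.
\]
Since $|\lambda_k-\lambda_l|\ge(1-1/q)\lambda_k$ for $l\ne k$, we get from
\eqref{eq:var}
\[
\nu'\ge\frac{(1-1/q)^2}2\sum_kp_k(1-p_k)\lambda_k^2
\ge c\sum_kp_k\lambda_k^2\ge c\nu^2.
\]

The intervals $\Delta_l$, $l\ge n$, have disjoint interiors, and
\eqref{eq:ric} holds on each of them. Hence the part of their union lying to
the right of $\sigma_n+\rho_n$ has length at most
\[
C\int_{\sigma_n+\rho_n}^{\sigma_\infty}\frac{\nu'}{\nu^2}\,dt
=\frac C{\nu(\sigma_n+\rho_n)}\le C\rho_n.
\]
Thus $\sum_{l\ge n}\rho_l\le C\rho_n$. To obtain (i), apply this to the first
$n$ with $\rho_n\in[t,2t]$.
\end{proof}

Next we freeze each term of the series at the moment when it starts to grow
much more slowly than $A$. Given $K\ge2$, define $t_k$ and $b_k$ by
\begin{equation}\label{eq:bk}
\nu(t_k)=K\lambda_k,\qquad b_k=a_ke^{\lambda_kt_k}.
\end{equation}
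The single sequence $\{b_k\}$ approximates the low-frequency part of $f$ on
all circles at once.

\begin{lemma}\label{l:freeze}
If $\sigma\le t\le\sigma+\rho(\sigma)$ and $x\le1/(2K\rho(\sigma))$, then
\[
\sum_{\lambda_k\le x}|a_ke^{\lambda_kt}-b_k|\le\frac{3A(\sigma)}K.
\]
\end{lemma}

\begin{proof}
Let $\tau=\sigma+\rho(\sigma)$. If $\lambda_k\le x$, then
$K\lambda_k<\nu(\tau)$ by \eqref{eq:rho}, so $t_k<\tau$ and
\[
|a_ke^{\lambda_kt}-b_k|\le\big(w_k(\tau)-w_k(t)\big)
+\big(w_k(\tau)-w_k(t_k)\big).
\]
The first differences add up to at most
$x\rho(\sigma)A(\tau)\le A(\sigma)/K$. On $[t_k,\tau]$ we have
$w_k'=\lambda_kw_k\le\nu w_k/K$. Hence the second differences add up to at
most
\[
\frac1K\int_{-\infty}^\tau\nu(u)A(u)\,du=\frac{A(\tau)}K
=\frac{2A(\sigma)}K.\qedhere
\]
\end{proof}

The last lemma of this section applies when the high-frequency part is not
negligible. Isolating one term of a gap series by differentiation is an old
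device of Hardy and Littlewood, see for instance \cite{Fu}. We need a
quantitative form of it.

\begin{lemma}\label{l:zeros}
Let $g(s)=\sum_lg_le^{\mu_ls}$, where $\mu_l>0$, $\mu_{l+1}\ge q\mu_l$ and
$\sum_l|g_l|e^{\mu_l}\le2$. Suppose that $|g_k|\ge\eta$ and $\mu_k\ge\eta$
for some $k$ and some $\eta\in(0,1/2)$. Put $L=\log^2(1/\eta)$. Then

{\rm(a)} $g$ has at most $CL$ zeros in the disc $|s|\le3/4$;

{\rm(b)} if $|s|\le1/8$, $0<\delta\le1$, and $|s-\zeta|\ge\delta$ for every
zero $\zeta$ of $g$ with $|\zeta|\le1/4$, then
$|g(s)|\ge\exp(-CL\log(2/\delta))$.
\end{lemma}

\begin{proof}
Let $C_1=\prod_{j\ge1}(1-q^{-j})^{-2}$. Choose a positive integer
$p\le C\log(1/\eta)$ such that $C_1q^{-p}\le\eta/4$ and
$q^{-p}\le(q-1)\eta/16$. Consider the entire function
\[
\Phi(z)=\prod_{\substack{j\ge\max(1,k-p)\\ j\ne k}}
\frac{\mu_j-z}{\mu_j-\mu_k}=\sum_{n\ge0}\phi_nz^n.
\]
It equals $1$ at $\mu_k$ and vanishes at the other $\mu_l$ with $l\ge k-p$.
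Note that
\begin{equation}\label{eq:sep}
|\mu_j-\mu_k|\ge(1-q^{-|j-k|})\max(\mu_j,\mu_k).
\end{equation}
For $l<k-p$ this yields
$|\Phi(\mu_l)|\le C_1\prod_{j=k-p}^{k-1}(\mu_j/\mu_k)\le C_1q^{-p}\le\eta/4$.
Therefore
\[
\Big|\sum_lg_l\Phi(\mu_l)\Big|\ge\eta/2.
\]
By \eqref{eq:sep} and $\mu_k\ge\eta$, the majorant
$\Phi^*(t)=\sum|\phi_n|t^n$, $t\ge0$, satisfies
\[
\Phi^*(t)\le C_1\Big(1+\frac t\eta\Big)^p
\prod_{j\ge1}\Big(1+\frac t{q^j\eta}\Big)
\le C_1\Big(1+\frac t\eta\Big)^{2p}e^{t/16}.
\]
In particular $\sum_l|g_l|\Phi^*(\mu_l)<\infty$, and so
$\sum_lg_l\Phi(\mu_l)=\sum_n\phi_ng^{(n)}(0)$. Let $s_0$ be a point where
$|g|$ attains its maximum over $|s|\le1/8$. Cauchy's inequalities give
\[
\frac\eta2\le|g(s_0)|\sum_n|\phi_n|\,n!\,8^n
=|g(s_0)|\int_0^\infty\Phi^*(8t)e^{-t}dt
\le|g(s_0)|\Big(\frac{Cp}\eta\Big)^{2p}.
\]
Thus $\log(2/|g(s_0)|)\le CL$.

Since $|g|\le2$ in $\D$, we can write
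\[
\log\frac2{|g(s)|}=h(s)+\sum_\zeta G(s,\zeta),\qquad
G(s,\zeta)=\log\Big|\frac{1-\bar\zeta s}{s-\zeta}\Big|,
\]
where $h\ge0$ is harmonic and $\zeta$ runs over the zeros of $g$ in $\D$,
counted with multiplicity. If $|\zeta|\le3/4$, then $G(s_0,\zeta)\ge c$. This
proves (a).

The function $h$ and the terms with $|\zeta|>1/4$ are nonnegative and
harmonic for $|s|<1/4$. By Harnack's inequality their sum is at most $CL$ for
$|s|\le1/8$. At a point $s$ as in (b), each of the remaining terms is at most
$\log(2/\delta)$, and there are at most $CL$ of them.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Let $N$ be an even integer, large in terms of $q$. Put $K=2^N$, define $b_k$
by \eqref{eq:bk}, and write $A_n=A(\sigma_n)$. Note that
$A_n\le A(t)\le2A_n$ for $t\in\Delta_n$. Call an index $n$ {\em active} if
there is $k$ with
\[
\lambda_k\rho_n\ge K^{-4}\quad\text{and}\quad w_k(\sigma_n)\ge K^{-4}A_n.
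\]
For active $n$ let
\[
Z_n=\{\im\zeta:\ F(\zeta)=0,\ |\re\zeta-\sigma_n|\le\rho_n/4\},
\]
and for the other $n$ let $Z_n=\emptyset$.

If $n$ is active, then for every real $\theta$ the function
\begin{equation}\label{eq:g}
g(s)=F(\sigma_n+i\theta+\rho_ns)/A_n
\end{equation}
satisfies the assumptions of Lemma~\ref{l:zeros} with
$\mu_l=\lambda_l\rho_n$ and $\eta=K^{-4}$, so that $L\le CN^2$. The rectangle
$|\re s|\le1/4$, $|\im s|\le1/2$ lies in the disc $|s|\le3/4$. Hence an
interval of length $\rho_n$ contains at most $CN^2\le N^3$ points of $Z_n$.
Together with Lemma~\ref{l:bal}, this allows us to apply
Theorem~\ref{th:cantor}.

Let $E\subset I$ be the resulting set and fix $\theta\in E$. We claim that
\begin{equation}\label{eq:goal}
|F(t+i\theta)|\ge e^{-CN^3}A(t)
\quad\text{for all $t$ close to $\sigma_\infty$.}
\end{equation}
By \eqref{eq:dom} it is enough to consider $t\in\Delta_n$ with large $n$.

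Suppose first that $n$ is active. By \eqref{eq:avoid}, the zeros of the
function \eqref{eq:g} in the disc $|s|\le1/4$ are at distance at least
$K^{-2}$ from the real axis. Lemma~\ref{l:zeros}(b) with $\delta=K^{-2}$ and
$s=(t-\sigma_n)/\rho_n$ gives \eqref{eq:goal}.

Now suppose that $n$ is not active. There are at most $CN$ indices $k$ with
$K^{-4}\le\lambda_k\rho_n\le8\log K$, and for each of them
$w_k(t)\le Kw_k(\sigma_n)\le K^{-3}A_n$. If $\lambda_k\rho_n>8\log K$, then
$w_k(t)\le K^{-7}w_k(\sigma_n+\rho_n)$. Consequently
\[
\sum_{\lambda_k\rho_n\ge K^{-4}}w_k(t)\le(CNK^{-3}+2K^{-7})A_n\le A_n/K.
\]
Put $x=K^{-2}/\rho_n$. The last estimate and Lemma~\ref{l:freeze} show that
\begin{gather*}
|F(t+i\theta)-S(x,\theta)|\le4A_n/K,\qquad m(K^{-2}x,x]\le4A_n/K,\\
m(0,x]\ge A(t)-4A_n/K\ge A_n/2.
\end{gather*}
Since $x\to\infty$ as $n\to\infty$, we may use \eqref{eq:push} and obtain
\[
|F(t+i\theta)|\ge\Big(\frac c{2\sqrt N}-\frac{12}K\Big)A_n-m_0.
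\]
As $N$ is large and $A_n\to\infty$, the right-hand side eventually exceeds
$cA_n/(4\sqrt N)$. This proves \eqref{eq:goal}.

Recall that $M(e^t)\le A(t)$. Thus $E\subset D_\varepsilon(f)$ whenever
$\varepsilon\le e^{-CN^3}$, while $\dim E\ge1-C/N$. Given a small
$\varepsilon$, take the largest even $N$ for which the first of these
inequalities holds. The theorem follows. \qed

\section{Proof of Theorem \ref{th:null}}

We extend a lower bound from rays to narrow angles and then estimate harmonic
measure in a Lusin--Privalov domain. This scheme was applied to the Korenblum
class in \cite{BLMT}. Here the growth of $f$ is arbitrary, so we work in thin
strips around balanced points.

By \eqref{eq:goal}, $A(\sigma)\le CM(e^\sigma)$ near $\sigma_\infty$. Hence,
if $D(f)$ has positive measure, then for some $\varepsilon\in(0,1)$ and
$\sigma^*<\sigma_\infty$ so does the closed set
\[
E=\{\theta:\ |F(\sigma+i\theta)|\ge\varepsilon A(\sigma)
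\text{ for }\sigma^*\le\sigma<\sigma_\infty\}.
\]
Let $\theta_0\in E$ be a density point of $E$, and put
$H=3\log(2/\varepsilon)$.

For a balanced point $\alpha$ consider the nonnegative convex function
\[
h(\sigma)=\log A(\sigma)-\log A(\alpha)-\nu(\alpha)(\sigma-\alpha).
\]
It vanishes at $\alpha$ and tends to infinity at $\sigma_\infty$, so
$h(\alpha+d)=H$ for some $d>0$. Write $\rho=\rho(\alpha)$. By \eqref{eq:ric}
and the Cauchy--Schwarz inequality,
\[
h'(\alpha+\rho)\ge c\int_\alpha^{\alpha+\rho}\nu^2\,dt
\ge\frac{c\log^22}\rho.
\]
It follows that $d\le C(1+H)\rho$. In particular, $d\to0$ as
$\alpha\to\sigma_\infty$, and we may assume that $\alpha-d\ge\sigma^*$. By
\eqref{eq:rho},
\[
\frac{A(\alpha+d)}{A(\alpha-d)}\le e^{H+2\nu(\alpha)d}\le Q,
\]
where $Q$ does not depend on $\alpha$. Since $A$ is convex,
\begin{equation}\label{eq:der}
|F'(\sigma+i\theta)|\le A'(\sigma)\le\frac{A(\alpha+d)}{\alpha+d-\sigma}
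\le\frac{QA(\sigma)}{\alpha+d-\sigma},\qquad|\sigma-\alpha|<d.
\end{equation}

Put $a=\varepsilon/(2Q)$ and
\[
\Omega=\{\sigma+i\theta:\ |\sigma-\alpha|<d,\
\dist(\theta,E)<a(\alpha+d-\sigma)\}.
\]
By \eqref{eq:der}, $|F|\ge\varepsilon A/2$ on $\overline\Omega$. The function
\[
u(\sigma+i\theta)=\log\frac{2|F(\sigma+i\theta)|}{\varepsilon A(\sigma)}
+h(\sigma)
\]
differs from $\log|F|$ by an affine function. So it is harmonic in $\Omega$,
and it is bounded and continuous on $\overline\Omega$. Moreover, $u\ge h\ge0$
there, and $u(\alpha+i\theta_0)\le H/3$.

Let $\omega$ be the harmonic measure of $\alpha+d+i(\R\setminus E)$ in the
half-plane $\sigma<\alpha+d$. At the points of this half-plane where
$\dist(\theta,E)=a(\alpha+d-\sigma)$ we have
$\omega\ge\omega_0=\frac2\pi\arctan a$. We claim that
\[
u\ge H\Big(\frac{\sigma-\alpha+d}{2d}-\frac\omega{\omega_0}\Big)
\quad\text{in }\Omega.
\]
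Indeed, the right-hand side is nonpositive at the boundary points with
$\sigma<\alpha+d$. It never exceeds $H$, while $u\ge H$ at the boundary
points with $\sigma=\alpha+d$. Both sides are bounded and $\Omega$ lies in a
strip, so the maximum principle applies.

At the point $\alpha+i\theta_0$ the claim gives
$\omega(\alpha+i\theta_0)\ge\omega_0/6$. But $\omega(\alpha+i\theta_0)$ is
the Poisson integral of the indicator of $\R\setminus E$ at height $d$ above
a density point of $E$. It tends to zero as $\alpha\to\sigma_\infty$ through
balanced points, which is a contradiction. \qed

\section{Sharpness of the gap condition}

The first example is a sum of blocks $P(z^n)$, where $P$ is obtained by Runge
approximation on spirals. Such blocks are used in \cite[Section 5]{BLMT} to
produce large values on every radius.

\begin{proof}[Proof of Proposition \ref{pr:gap}]
Let $\{\zeta_j\}$ be dense in the plane. Starting with $f_0=0$ and $r_0=0$,
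we construct polynomials $f_j(z)=f_{j-1}(z)+P_j(z^{n_j})$ and radii
$r_j=2^{-1/n_j}$, together with a growing list of exponents $\lambda_k$.

Choose a finite $1/j$-net $v_1,\dots,v_p$ of the set
$\zeta_j-f_{j-1}(\T)$. In the annulus $1/4<|z|<1/2$ take disjoint simple
spiral arcs $\gamma_1,\dots,\gamma_p$, each meeting every radius. Their union
has connected complement. By Runge's theorem there is a polynomial $P_j$, of
degree at most $d_j$ with $d_j\ge1$, such that $P_j(0)=0$ and
$|P_j-v_l|<1/j$ on $\gamma_l$ for each $l$.

Let $Q=1+\max\varepsilon_k$. Extend the current list of exponents by
integers, each at least $Q$ times the preceding one, until
$\varepsilon_k\le1/d_j$ for all indices $k$ not yet used. Then choose $n_j$,
at least $Q$ times the last exponent, so large that
\begin{gather*}
|P_j(z^{n_j})|<2^{-j},\qquad|z|\le r_{j-1},\\
|f_{j-1}(re^{i\theta})-f_{j-1}(e^{i\theta})|<1/j,\qquad
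4^{-1/n_j}\le r\le1,\ \theta\in\R,
\end{gather*}
and append $n_j,2n_j,\dots,d_jn_j$ to the list. The condition
$\lambda_{k+1}/\lambda_k\ge1+\varepsilon_k$ is preserved.

The polynomials $f_j$ converge locally uniformly in $\D$ to a function
$f(z)=\sum a_kz^{\lambda_k}$. Given $\theta$ and $j$, pick $l$ with
$|f_{j-1}(e^{i\theta})+v_l-\zeta_j|\le1/j$, and then $r$ with
$(re^{i\theta})^{n_j}\in\gamma_l$. We have $4^{-1/n_j}<r<r_j$ and
\[
|f(re^{i\theta})-\zeta_j|\le3/j+2^{-j}.
\]
Hence every radial cluster set of $f$ is the whole sphere. Finally, replace
each vanishing $a_k$ by $2^{-k}$. This adds a function continuous on
$\overline\D$ and preserves the conclusion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:two}]
Let $\{e^{i\varphi_j}\}$ be dense in $\T$ and
\[
f(z)=\sum_{j\ge1}j!\,z^{n_j}(1-e^{-i\varphi_j}z),\qquad r_j=2^{-1/n_j},
\]
where $n_1=2$ and $n_j\ge2n_{j-1}$ is so large that
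$j!\,r_{j-1}^{n_j}\le2^{-j}$. On the circle $|z|=r_j$ all terms except the
$j$th add up to $o(j!)$. Therefore $M(r_j)\sim j!$ and
\[
\frac{|f(r_je^{i\theta})|}{M(r_j)}
=\Big|\sin\frac{\theta-\varphi_j}2\Big|+o(1).
\]
The lower limit of this expression is zero for every $\theta$.
\end{proof}

\section{Cantor sets for lacunary sums}

It remains to prove Theorem~\ref{th:cantor}. Cutting a lacunary series into
long blocks, separated by short groups of small weight, and directing the
blocks on nested intervals is the method of \cite{We,KWW}. Removing
neighbourhoods of obstacles scale by scale is familiar from Diophantine
approximation, see for instance \cite{Pol}. To combine the two and reach
dimension one, we need each block to point in the required direction on a
fixed proportion of an interval. This comes from a standard moment argument
of Paley--Zygmund type.

\begin{lemma}\label{l:pz}
There are positive constants $c_1$, $\kappa$, $C_2$, depending only on $q$,
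with the following property. Let
$Y(\theta)=\sum_kr_k\cos(\lambda_k\theta+\varphi_k)$, $r_k\ge0$, be a sum of
$n$ terms, and let $J$ be an interval such that
$\lambda_k|J|\ge T\ge C_2n^2$ for all these terms. Then
$Y\ge c_1(\sum r_k^2)^{1/2}$ on a subset of $J$ of measure at least
$\kappa|J|$.
\end{lemma}

\begin{proof}
We may assume that $\sum r_k^2=1$, so that $\sum r_k\le\sqrt n$. Let $\E$
denote the mean over $J$. Since $|\E e^{i\xi\theta}|\le2/(|\xi||J|)$,
\[
|\E Y|\le2\sqrt n/T,\qquad|\E Y^2-1/2|\le Cn/T.
\]
Fix an integer $d=d(q)$ with $q^d\ge4$, and split $Y=Y_1+\dots+Y_d$ according
to the residue of $k$ modulo $d$. Expand $Y_l^4$ into exponentials. In a
frequency $\pm\lambda_{k_1}\pm\lambda_{k_2}\pm\lambda_{k_3}\pm\lambda_{k_4}$
either the terms cancel in pairs, or the largest exponent that does not
cancel is at least four times each of the other remaining ones. In the second
case the frequency has modulus at least $T/(4|J|)$. The paired terms
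contribute at most $3(\sum r_k^2/2)^2$. Thus $\E Y_l^4\le1+8n^2/T$.

If $C_2$ is large, we get $1/4\le\E Y^2\le1$ and $\E Y^4\le2d^4$. H\"older's
inequality $\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$ then gives $\E|Y|\ge6c_1$
with $c_1=c_1(d)>0$. Increasing $C_2$, we also have $|\E Y|\le2c_1$, whence
$\E Y^+\ge2c_1$. On the other hand,
\[
\E Y^+\le c_1+(\E Y^2)^{1/2}
\Big(\frac{|\{\theta\in J:Y\ge c_1\}|}{|J|}\Big)^{1/2}.
\]
The lemma follows with $\kappa=c_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cantor}]
Let $T$ be the power of two with $N^3\le T<2N^3$. For each $j\ge0$ the
interval $(K^j,K^{j+1/2}]$ contains $\lfloor N/(4\log_2T)\rfloor$ disjoint
intervals $(x/T,xT]$ with $x$ a power of two. Let $\Gamma_j=(x_j/T,x_jT]$ be
one of them with the least value of $m$. Then
\begin{equation}\label{eq:buffer}
m(\Gamma_j)\le\beta\,m(K^j,K^{j+1/2}],\qquad\beta=\frac{C\log N}N,
\end{equation}
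and $K^{1/2}\le x_{j+1}/x_j\le K^{3/2}$. Put
\[
B_j=(x_jT,x_{j+1}/T],\qquad
P_j(\theta)=\sum_{\lambda_k\in B_j}b_ke^{i\lambda_k\theta}.
\]

By an interval of generation $j$ we mean a closed dyadic interval of length
$1/x_j$. Its children are the intervals of generation $j+1$ contained in it.
Fix $j_0$ and an interval $J_0\subset I$ of generation $j_0$. We shall select
intervals $J$ of the later generations and attach to each a complex number
$v(J)$. We begin with $J_0$ and $v(J_0)=0$.

Suppose that $J$ of generation $j$ has been selected. Write $v(J)=u|v(J)|$
with $|u|=1$. The set $B_j$ contains at most $CN$ exponents, and each of them
satisfies $\lambda_k|J|\ge T\ge N^3$. For large $N$, Lemma~\ref{l:pz} applies
to $\re(\bar uP_j)$. By the Cauchy--Schwarz inequality, a proportion at least
$\kappa$ of the children $J'$ of $J$ contain a point $\theta_{J'}$ with
\begin{equation}\label{eq:gain}
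\re\big(\bar uP_j(\theta_{J'})\big)\ge\gamma\,m(B_j),\qquad
\gamma=\frac c{\sqrt N}.
\end{equation}

Now consider the indices $n$ for which
\begin{equation}\label{eq:assign}
K^{1/4}/x_{j+1}\le\rho_n<K^{1/4}/x_j.
\end{equation}
By (i) there are at most $2C_0N$ of them. Discard every child whose distance
from one of the corresponding sets $Z_n$ is less than $1/x_{j+1}$. Only the
points of $Z_n$ within distance $|J|$ of $J$ matter. By (ii) there are at
most $N^3(3|J|/\rho_n+1)$ such points, and each of them removes at most three
children. Hence the proportion of discarded children does not exceed
\[
6C_0N^4\big(3K^{-1/4}+K^{-1/2}\big)\le\kappa/2
\]
if $N\ge N_0(q,C_0)$. Select all the remaining children that satisfy
\eqref{eq:gain}. They make up a proportion at least $\kappa/2$ of all
children. For each of them put $v(J')=v(J)+P_j(\theta_{J'})$, so that
\begin{equation}\label{eq:v}
|v(J')|\ge|v(J)|+\gamma\,m(B_j).
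\end{equation}

Let $E$ be the set of points that lie in a selected interval of every
generation $j\ge j_0$. It is compact, and each of its points belongs to a
nested sequence of selected intervals starting with $J_0$.

Every large $n$ satisfies \eqref{eq:assign} for some $j\ge j_0$. For
$\theta\in E$ we then have
\[
\dist(\theta,Z_n)\ge1/x_{j+1}\ge K^{-3/2}/x_j\ge K^{-2}\rho_n,
\]
which is \eqref{eq:avoid}.

We turn to \eqref{eq:push}. On an interval of generation $l+1$ the function
$P_l$ varies by at most $m(B_l)/T$. Hence \eqref{eq:v} gives
\[
\Big|\sum_{l=j_0}^{j-1}P_l(\theta)\Big|\ge
\Big(\gamma-\frac1T\Big)\sum_{l=j_0}^{j-1}m(B_l),\qquad
\theta\in E,\ j>j_0.
\]
Given a large $x$, let $j$ be the largest integer with $K^{j+1/2}\le x$. The
part $X$ of $(0,x]$ not covered by $B_{j_0},\dots,B_{j-1}$ consists of
$(0,x_{j_0}T]$, the intervals $\Gamma_l$ with $j_0<l<j$, and the interval
$(x_j/T,x]\subset(K^{-2}x,x]$. By \eqref{eq:buffer},
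\[
m(X)\le m(0,x_{j_0}T]+\beta\,m(0,x]+m(K^{-2}x,x].
\]
For large $N$ we have $\gamma\le1$ and $2\beta+1/T\le\gamma/2$. Therefore
\begin{align*}
|S(x,\theta)|&\ge(\gamma-1/T)\big(m(0,x]-m(X)\big)-m(X)\\
&\ge\frac\gamma2\,m(0,x]-2m(K^{-2}x,x]-2m(0,x_{j_0}T],
\end{align*}
as required.

Finally we estimate the dimension. Give $J_0$ mass one, and divide the mass
of each selected interval equally among its selected children. This defines a
probability measure $\mu$ on $E$. An interval of generation $j$ receives mass
at most $(2/\kappa)^{j-j_0}x_{j_0}/x_j$. An interval $U$ with
$1/x_{j+1}\le|U|<1/x_j$, $j\ge j_0$, meets at most $3|U|x_{j+1}$ intervals of
generation $j+1$. Since $|U|<2^{-Nj}$,
\[
\mu(U)\le3x_{j_0}(2/\kappa)^{j+1}|U|
\le\frac{6x_{j_0}}\kappa\,|U|^{1-N^{-1}\log_2(2/\kappa)}.
\]
By the mass distribution principle, $\dim E\ge1-C/N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J. M. Anderson, {\em Boundary properties of analytic functions
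with gap power series}, Quart. J. Math. Oxford (2) {\bf 21} (1970), 247--256.

\bibitem{BH} K. G. Binmore, R. Hornblower, {\em Boundary behaviour of
functions with Hadamard gaps}, Nagoya Math. J. {\bf 48} (1972), 173--181.

\bibitem{BLMT} A. Borichev, Yu. Lyubarskii, E. Malinnikova, P. Thomas,
{\em Radial growth of functions from the Korenblum space}, arXiv:0903.5125.

\bibitem{Fu} W. H. J. Fuchs, {\em On the zeros of power series with Hadamard
gaps}, Nagoya Math. J. {\bf 29} (1967), 167--174.

\bibitem{GP} D. Gnuschke, Ch. Pommerenke, {\em On the radial limits of
functions with Hadamard gaps}, Michigan Math. J. {\bf 32} (1985), 21--31.

\bibitem{HaL} G. H. Hardy, J. E. Littlewood, {\em A further note on the
converse of Abel's theorem}, Proc. London Math. Soc. (2) {\bf 25} (1926),
219--236.

\bibitem{Haw} J. Hawkes, {\em Probabilistic behaviour of some lacunary
series}, Z. Wahrsch. Verw. Gebiete {\bf 53} (1980), 21--33.

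\bibitem{HL} W. K. Hayman, E. F. Lingham, {\em Research Problems in Function
Theory}, fiftieth anniversary edition, Springer, 2019; arXiv:1809.07200.

\bibitem{KWW} J.-P. Kahane, M. Weiss, G. Weiss, {\em On lacunary power
series}, Ark. Mat. {\bf 5} (1963), 1--26.

\bibitem{Mac} G. R. MacLane, {\em Asymptotic values of holomorphic
functions}, Rice Univ. Studies {\bf 49} (1963), no.~1.

\bibitem{Mu} T. Murai, {\em The boundary behaviour of Hadamard lacunary
series}, Nagoya Math. J. {\bf 89} (1983), 65--76.

\bibitem{Pol} A. D. Pollington, {\em On the density of sequence
$\{n_k\xi\}$}, Illinois J. Math. {\bf 23} (1979), 511--515.

\bibitem{Po} Ch. Pommerenke, {\em On gap series and the Lehto--Virtanen
maximum principle}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 10} (1985),
455--460.

\bibitem{Ro} P. C. Rosenbloom, {\em Probability and entire functions}, in:
Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press,
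1962, 325--332.

\bibitem{We} M. Weiss, {\em Concerning a theorem of Paley on lacunary power
series}, Acta Math. {\bf 102} (1959), 225--238.

\end{thebibliography}

\end{document}
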